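\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amssymb,amsthm,array}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

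\begin{document}

\title[Kantor triple systems over the real numbers and other fields]{Classification of simple Kantor triple systems over the real numbers and other fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the K-simple linearly compact real Kantor triple systems up to isomorphism, by means of signed double Satake diagrams. There are exactly $295$ exceptional systems which are not Jordan, and $192$ of them are real forms of the $23$ complex ones. Over any field of characteristic different from $2$ and $3$ we classify the finite-dimensional systems with split simple Tits-Kantor-Koecher algebra. We deduce the list of all finite-dimensional absolutely K-simple systems over separably closed fields and over finite fields.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\eta$ be a non-degenerate symmetric bilinear form on a vector space $V$. The product
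$$(xyz)=\eta(x,y)z+\eta(z,y)x-\eta(x,z)y$$
turns $V$ into a Jordan triple system, from which the Tits-Kantor-Koecher (TKK) construction produces the conformal algebra of $\eta$. Over $\CC$ this system depends only on $\dim V$. Over $\RR$ it also depends on the signature, and over a general field on the isometry class of $\eta$. In this paper we find the invariants which play the same role for Kantor triple systems. The ground field $k$ always has characteristic different from $2$ and $3$.

\begin{definition}[\cite{Ka}]
A \emph{Kantor triple system} (KTS) over $k$ is a vector space $V$ with a trilinear product such that, writing $K_{xy}(z)=(xzy)-(yzx)$,
\begin{itemize}
\item[(i)] $(uv(xyz))=((uvx)yz)-(x(vuy)z)+(xy(uvz))$,
\item[(ii)] $K_{K_{uv}(x)y}=K_{(yxu)v}-K_{(yxv)u}$.
\end{itemize}
It is \emph{K-simple} if the product is non-zero and $0$, $V$ are the only subspaces $I$ with $(VVI)+(IVV)\subset I$. It is \emph{absolutely K-simple} if it remains K-simple over an algebraic closure of $k$. For linearly compact systems the product is continuous and only closed subspaces are considered.
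\end{definition}

A K-simple KTS amounts to a simple graded Lie algebra $\fg=\fg_{-2}\oplus\cdots\oplus\fg_2$ with a grade-reversing involution $\sigma$. It is a Jordan triple system when $\fg_{\pm2}=0$. The other simple KTS are polarized and are described by a simple graded Lie algebra alone \cite{AFS}, so we leave them aside.

Cantarini, Ricciardo and Santi \cite{CRS} proved that the K-simple linearly compact \emph{complex} KTS are finite-dimensional and correspond to marked Satake diagrams. Their list contains $23$ exceptional systems with $\fg_{\pm2}\neq0$. Over $\RR$, the classical KTS were classified by Kaneyuki and Asano \cite{KA,As} and the exceptional Jordan triple systems by Neher \cite{Ne}. The compact systems, those for which $\sigma$ is a Cartan involution, are determined by $\fg$ \cite{KA}, and Mondoc gave models of exceptional ones \cite{Mo1,Mo2}. The introduction of \cite{CRS} records that the real problem had been solved only in the classical case, and we know of no later list of the non-compact exceptional systems. Over an arbitrary field, Stavrova \cite{St} determined the finite-dimensional central simple algebras $\fg$ which can occur. This leaves the involution $\sigma$ to be classified.

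Our main result settles the real case. A \emph{signed diagram} consists of two compatible Satake diagrams on one Dynkin diagram, together with crosses and signs. Signed diagrams are taken up to isomorphism and one explicit move (Definition \ref{def:signed}).

\begin{theorem}\label{thm:A}
Every K-simple linearly compact real KTS is finite-dimensional. The isomorphism classes of such systems are in bijection with the equivalence classes of irreducible signed diagrams of depth $1$ or $2$.

Exactly $295$ classes have an exceptional TKK algebra and depth $2$. They consist of
\begin{itemize}
\item[(i)] $192$ absolutely K-simple systems: $3$, $14$, $71$, $71$ and $33$ of type $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$, respectively;
\item[(ii)] the $23$ complex systems, regarded as real ones;
\item[(iii)] $80$ Hermitian systems, whose product is antilinear in the middle argument.
\end{itemize}
\end{theorem}

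We introduce the diagrams in \S\ref{sec:diagrams} and establish the bijection in \S\ref{sec:real}. It holds for gradings of any depth (Theorem \ref{thm:real}), hence for generalized Jordan triple systems of any finite kind. The classification of \cite{CRS} by Satake diagrams is the special case in which $\fg$ is complex and $\sigma$ is $\CC$-linear. The exceptional systems are listed in \S\ref{sec:exceptional}.

In \S\ref{sec:fields} the signs are replaced by scalars, and the move by an analogue of Witt's relation between diagonal quadratic forms (Definition \ref{def:labelled}).

\begin{theorem}\label{thm:B}
Let $k$ be any field of characteristic different from $2$ and $3$. The isomorphism classes of finite-dimensional absolutely K-simple KTS over $k$ with split TKK algebra are in bijection with the equivalence classes of labelled diagrams over $k$.
\end{theorem}

It follows that the complex list is valid over every separably closed field. We also obtain all the finite-dimensional absolutely K-simple systems over a finite field, split or not; $54$ of them are exceptional of depth $2$ (Corollary \ref{cor:finite}). Over other fields we do not classify the systems with non-split TKK algebra, beyond showing that they are twisted forms of the systems in this list.

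Several ingredients come from the theory of symmetric spaces. Commuting involutions without a grading were classified by Helminck \cite{He1}, using a torus adapted to both and twists by elements of order two. Signatures of restricted roots are due to Oshima and Sekiguchi \cite{OS}, and the term double Satake diagram to Baba and Ikawa \cite{BI}. Our move is of the kind familiar from Vogan diagrams and Reeder's puzzle \cite{CH,BE}; see also \cite{CT}. For involutions over general fields see \cite{He2}, and for galleries of $\sigma$-split parabolic subgroups see \cite{GHM}. In the presence of a grading only part of the Weyl group is available, and one must know exactly which twists are invisible. Lemma \ref{lem:twist} answers this uniformly.

\section{Triple systems and graded Lie algebras}

A grading of a Lie algebra $\fg$ is \emph{fundamental} if $\fg_{-1}$ generates $\bigoplus_{p<0}\fg_p$. An \emph{involution} is an automorphism $\sigma$ with $\sigma^2=1$, and it is \emph{grade-reversing} if $\sigma(\fg_p)=\fg_{-p}$. Isomorphisms of pairs $(\fg,\sigma)$ preserve the grading and intertwine the involutions.

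\begin{proposition}\label{prop:TKK}
The formula $(xyz)=[[x,\sigma y],z]$ on $V=\fg_{-1}$ gives a bijection between the isomorphism classes of K-simple KTS over $k$ and those of pairs $(\fg,\sigma)$, where $\fg=\fg_{-2}\oplus\cdots\oplus\fg_2$ is simple, $\fg_{-1}\ne0$ and $\sigma$ is a grade-reversing involution. The grading is fundamental and the construction commutes with field extensions. In characteristic zero the bijection also holds for linearly compact objects.
\end{proposition}

For $k=\CC$ this is \cite[Theorems 2.8 and 2.9]{CRS}, whose proofs apply to any field of characteristic zero. For general $k$, the system $V$ is K-simple if and only if the Kantor pair $(V,V)$ is simple, by the proof of \cite[Proposition 2.11]{CRS}, and the statement is then contained in \cite[\S4]{AFS}.

\begin{lemma}\label{lem:finite}
A K-simple linearly compact real KTS is finite-dimensional.
\end{lemma}
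\begin{proof}
If $J$ is a closed ideal of $\fg_\CC$, then $J\cap\bar J$ and $J+\bar J$ are closed ideals defined over $\RR$. So $\fg_\CC$ is simple or the sum of two conjugate simple ideals. These ideals are topologically perfect, hence stable under the grading derivation, and each carries a non-trivial finite grading. An infinite-dimensional simple linearly compact complex Lie algebra has no such grading \cite[\S1]{CRS}.
\end{proof}

\section{Double Satake diagrams}\label{sec:diagrams}

\subsection{Preliminaries on involutions}\label{sec:prelim}
Let $G$ be an adjoint semisimple group over an algebraically closed field of characteristic not $2$. We identify its elements with inner automorphisms. A Borel pair $(B,T)$ determines the root system $R$, the root lattice $Q=X^*(T)$ and the simple roots $\alpha_i$, $i\in I$. For $Y\subset I$ we write $Q_Y$, $w_Y$ and $G_Y$ for the corresponding sublattice, longest Weyl group element and semisimple subgroup.

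The pair $(B,T)$ is \emph{adapted} to an involution $\sigma$ if $\sigma(T)=T$ and, for some $Y\subset I$ and some involutive diagram automorphism $\ep$ preserving $Y$, the involution acts on $Q$ as $-w_Y\ep$ and trivially on $G_Y$. We call $(Y,\ep)$ the \emph{Satake diagram} of $\sigma$ and the nodes of $Y$ \emph{black}. A torus is $\sigma$-split if $\sigma$ acts on it by inversion, and a parabolic subgroup is $\sigma$-split if it is opposite to its image. We use the following standard facts \cite{Ar,Vu,He1,Sp,HW}. The first two hold for all connected reductive groups.
\begin{itemize}
\item[(S1)] A pair is adapted if and only if $T$ contains a maximal $\sigma$-split torus and $\sigma$ sends every positive root which it does not fix to a negative root.
\item[(S2)] Adapted pairs exist and are conjugate under $(G^\sigma)^\circ$, so the Satake diagram is well defined. The minimal $\sigma$-split parabolic subgroups have type $Y$ and form an open $(G^\sigma)^\circ$-orbit in the variety of parabolic subgroups of that type.
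\item[(S3)] The Satake diagrams which occur are those of the real semisimple Lie algebras. The diagram of such an algebra is the diagram of its complexified Cartan involution.
\end{itemize}

For $i\notin Y$ we have $\sigma\alpha_i=-\alpha_{\ep i}-y_i$ with $y_i\in Q_Y$, and $y_i=y_{\ep i}$ because $\sigma^2=1$. Hence the fixed lattice $Q^\sigma$ is generated by $Q_Y$ and the elements $\alpha_i-\alpha_{\ep i}$. It equals $Q_Y+(1+\sigma)Q$. Its common kernel
\begin{equation}\label{eq:S}
S_\sigma=\{t\in T\mid \sigma(t)=t^{-1},\ \alpha_j(t)=1\text{ for }j\in Y\}
\end{equation}
is a torus, whose character group $Q/Q^\sigma$ we identify with $Q_\sigma=\frac12(1-\sigma)Q$.

\begin{lemma}\label{lem:torus}
The involutions to which $(B,T)$ is adapted with the same diagram as $\sigma$ are the $\sigma t$ with $t\in S_\sigma$. Moreover $s^{-1}\sigma s=\sigma s^2$ for $s\in S_\sigma$.
\end{lemma}
\begin{proof}
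An automorphism which agrees with $\sigma$ on $T$ has the form $\sigma t$ with $t\in T$. It is involutive and trivial on $G_Y$ exactly under the conditions \eqref{eq:S}. Finally $s^{-1}\sigma s=\sigma\cdot\sigma(s)^{-1}s$ for all $s\in G$.
\end{proof}

\subsection{Signed diagrams}
\begin{definition}\label{def:double}
A \emph{double Satake diagram} is an ordered pair of Satake diagrams $(X,\delta)$, $(Y,\ep)$ on the same Dynkin diagram such that
\begin{itemize}
\item[(i)] $\delta\ep=\ep\delta$, $\delta Y=Y$ and $\ep X=X$;
\item[(ii)] every connected component of $Z=X\cup Y$ is contained in $X$ or in $Y$.
\end{itemize}
Its \emph{vertices} are the orbits of $\langle\delta,\ep\rangle$ on $I\setminus Z$.
\end{definition}

The involutions $\theta=-w_X\delta$ and $\sigma=-w_Y\ep$ of $Q$ commute. Indeed, by (i) it suffices to show that $w_X$ and $w_Y$ commute, and this can be checked on each component $C$ of $Z$. If $C\subset Y$, say, then $-w_Y$ permutes $C$ as $\ep$ does, so it preserves $X\cap C$ and commutes with $w_{X\cap C}$. Put
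$$\varphi=\theta\sigma,\qquad \pi=\tfrac14(1-\theta)(1-\sigma).$$
The group $Q/(Q^\theta+Q^\sigma)$ is free on the vertices. Therefore
\begin{equation}\label{eq:ker}
Q\cap\ker\pi=Q^\theta+Q^\sigma ,
\end{equation}
and we may identify the set of vertices with the basis $\Pi=\{\pi\alpha_i\mid i\notin Z\}$ of $\pi Q$. Set
$$\Sigma=\pi(R)\setminus\{0\},\qquad \Sigma'=\pi(R^\varphi)\setminus\{0\},\qquad N=\Pi\cap\Sigma',$$
where $R^\varphi$ is the set of roots fixed by $\varphi$. We call the vertices in $N$ \emph{active}. We shall see in \S\ref{sec:real} that $\Sigma$ is a possibly non-reduced root system with basis $\Pi$, so that the numbers $\langle\beta,\alpha^\vee\rangle=2(\beta,\alpha)/(\alpha,\alpha)$ are integers.

\begin{definition}\label{def:signed}
A \emph{signed diagram} is a double Satake diagram with a set of crossed vertices and with a sign $\pm$ at each active vertex. A \emph{move} consists in choosing an uncrossed vertex $\alpha$ with sign $-$ and changing the sign of every active vertex $\beta$ for which $\langle\beta,\alpha^\vee\rangle$ is odd. Two signed diagrams are \emph{equivalent} if they become isomorphic after a sequence of moves.

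A signed diagram is \emph{irreducible} if $\delta$ is transitive on the components of the Dynkin diagram. Its \emph{depth} is the largest degree of a root, where the nodes in crossed vertices have degree $1$ and the others degree $0$.
\end{definition}

The following rules identify most active vertices at sight.

\begin{lemma}\label{lem:rules}\leavevmode
\begin{itemize}
\item[(1)] If the two Satake diagrams coincide, every vertex is active.
\item[(2)] The nodes $i$ of an active vertex satisfy $\delta i=\ep i$.
\item[(3)] If one of the diagrams is the split one $(\emptyset,\mathrm{id})$, then a vertex $\alpha$ is active if and only if $\alpha\in R$, if and only if its multiplicity $|R\cap\pi^{-1}(\alpha)|$ is odd.
\end{itemize}
\end{lemma}
\begin{proof}
In (1) we have $\varphi=1$. For (2), a root lying over a vertex is congruent modulo $Q_Z$ to $\alpha_i$ for one of its nodes $i$, and its image under $\varphi$ is congruent to $\alpha_{\delta\ep i}$. In (3) we have $\pi=\frac12(1+\varphi)$, so the only possible fixed point of $\varphi$ on $R\cap\pi^{-1}(\alpha)$ is $\alpha$ itself.
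\end{proof}

\subsection{Two lattice identities}
\begin{lemma}\label{lem:lattice}\leavevmode
\begin{itemize}
\item[(1)] For any involutive automorphism $\psi$ of a root system $R$ with root lattice $Q$, one has $Q^\psi=(1+\psi)Q+\ZZ R^\psi$.
\item[(2)] For any double Satake diagram, $Q_\theta\cap Q_\sigma=2\ZZ\Pi+\ZZ\Sigma'$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Choose simple roots $\beta_i$ for which a generic vector of the $(-1)$-eigenspace of $\psi$ is dominant. Then $R^\psi$ has a basis $\{\beta_j\}_{j\in J}$, and $-\psi$ preserves the set of the other positive roots. So $-\psi$ permutes the classes of the $\beta_i$, $i\notin J$, modulo $\ZZ R^\psi$, say by $i\mapsto i'$. If $v=\sum v_i\beta_i$ is fixed by $\psi$, then $v_{i'}=-v_i$ for $i\notin J$. Subtracting $v_i(1+\psi)\beta_i$ for one $i$ in each orbit of length two leaves an element of $\ZZ R^\psi$.

(2) Clearly $2\pi Q\subset Q_\theta\cap Q_\sigma$. For $\beta\in R^\varphi$ we have $\pi\beta=\frac12(1-\theta)\beta=\frac12(1-\sigma)\beta$. This proves one inclusion.

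Conversely, let $\mu=\frac12(1-\theta)v_1=\frac12(1-\sigma)v_2$ with $v_1,v_2\in Q$. Then $\pi v_1=\mu=\pi v_2$. By \eqref{eq:ker} there is $v\in Q$ with $v-v_1\in Q^\theta$ and $v-v_2\in Q^\sigma$. It satisfies $(1-\theta)v=2\mu=(1-\sigma)v$, so $v\in Q^\varphi$ and $\mu=\pi v$. Now apply (1) and the identity $\pi(1+\varphi)=2\pi$.
\end{proof}

\section{Real Kantor triple systems}\label{sec:real}

In this section $\fg$ is a finite-dimensional real semisimple Lie algebra with a fundamental grading of any depth, $E$ is the grading element and $\sigma$ is a grade-reversing involution. We denote by $G$ the adjoint group of $\fg_\CC$.

\subsection{The signed diagram of a pair}
A \emph{frame} of $(\fg,\sigma)$ consists of
\begin{itemize}
\item[(a)] a grade-reversing Cartan involution $\theta$ commuting with $\sigma$;
\item[(b)] a maximal abelian subspace $\fa$ of $\{x\in\fg\mid\theta x=\sigma x=-x\}$ containing $E$;
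\item[(c)] a chamber, for the roots of $\fa$ in $\fg$, whose closure contains $E$.
\end{itemize}
Frames exist, and $(\theta,\fa)$ is unique up to automorphisms of $(\fg,\sigma)$. For $\theta$ this is the usual argument \cite[VI.2]{Kn}, \cite[\S3.1]{CRS}. Any grade-reversing Cartan involution $\theta_0$ commutes with $\sigma$ after conjugation by $((\sigma\theta_0)^2)^{1/4}$, which fixes $E$. Two choices $\theta,\theta'$ are conjugate by $((\theta'\theta)^2)^{1/4}$, which fixes $E$ and commutes with $\sigma$. Given $\theta$, put $\varphi=\theta\sigma$. The subspaces in (b) are the maximal abelian subspaces of the non-compact part of the reductive algebra $\fg_0^\varphi$, so they are conjugate under $\exp(\fg_0^\theta\cap\fg_0^\sigma)$.

\begin{lemma}\label{lem:adapted}
Given a frame, there is a Borel pair $(B,T)$ adapted to both $\theta$ and $\sigma$, such that $T$ is defined over $\RR$, its Lie algebra contains $\fa$, and $B$ induces the given chamber. The Satake diagrams $(X,\delta)$ of $\theta$ and $(Y,\ep)$ of $\sigma$ form a double Satake diagram, and $\pi$ is restriction to $\fa$.
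\end{lemma}
\begin{proof}
Let $\fm$ be the orthogonal complement of $\fa$ in its centralizer, for the Killing form. By maximality of $\fa$, no non-zero vector of $\fm$ is negated by both involutions. Hence $\fm=\fm_0\oplus\fm_1\oplus\fm_2$, where both involutions fix $\fm_0$, only $\theta$ negates $\fm_1$ and only $\sigma$ negates $\fm_2$. For the same reason $[\fm_1,\fm_2]=0$. So the ideals $\fm_1+[\fm_1,\fm_1]$ and $\fm_2+[\fm_2,\fm_2]$ of $\fm$ commute. A simple ideal of $\fm_\CC$ cannot lie in both of their complexifications. It is therefore orthogonal to $\fm_1$ or to $\fm_2$, that is, \emph{it is fixed pointwise by $\theta$ or by $\sigma$}.

Choose maximal abelian subspaces $\fc\subset\fm_1$ and $\fb\subset\fm_2$, and a maximal abelian subspace $\fd$ of the centralizer of $\fb+\fc$ in $\fm_0$. Then $\fa+\fb+\fc+\fd$ is a Cartan subalgebra. Its torus $T$ contains a maximal $\theta$-split torus and a maximal $\sigma$-split torus, corresponding to $\fa+\fc$ and $\fa+\fb$. Order the roots lexicographically, using first a generic point of the chamber and then $\fc$, $i\fb$, $i\fd$. A root which vanishes on $\fa$ vanishes on $\fb$ or on $\fc$, by the first paragraph. So (S1) holds for both involutions.

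The same remark shows that $Z=X\cup Y$ is the Dynkin diagram of $\fm_\CC$ and gives condition (ii) of Definition \ref{def:double}. The outer classes of $\theta$ and $\sigma$ are $\iota\delta$ and $\iota\ep$, where $\iota$ is the opposition involution. They commute, and they preserve both Satake diagrams because $\theta$ and $\sigma$ commute. Hence $\delta\ep=\ep\delta$ preserves $X$ and $Y$, which gives (i). Finally $\fa$ is the joint $(-1)$-eigenspace in the Cartan subalgebra.
\end{proof}

Thus $\Sigma$ is the set of roots of $\fa$. The involution $\varphi$ fixes $\fa$ pointwise and acts on each root space $\fg^\alpha$. We put
$$\sg(\alpha)=\operatorname{tr}(\varphi|_{\fg^\alpha}),\qquad\alpha\in\Sigma .$$
This is the signature of the form $-\kappa(x,\sigma y)$ on $\fg^\alpha$, where $\kappa$ is the Killing form.

\begin{lemma}\label{lem:trace}
We have $|\sg(\alpha)|=|R^\varphi\cap\pi^{-1}(\alpha)|$. In particular $\sg(\alpha)\neq0$ if and only if $\alpha\in\Sigma'$.
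\end{lemma}
\begin{proof}
The involution $\varphi$ permutes the root spaces of $T$. Only the roots $\beta\in R^\varphi$ contribute to the trace, each with a sign $\chi(\beta)$. On the semisimple subalgebra with root system $R^\varphi$, the automorphism $\varphi$ fixes the Cartan subalgebra pointwise, so $\chi$ extends to a character of $\ZZ R^\varphi$. We must show that $\chi$ is trivial on the kernel of $\pi$ in this lattice.

There $\pi=\frac12(1-\theta)$. By Lemma \ref{lem:lattice}(1), applied to $R^\varphi$ and $\theta$, the kernel is generated by $(1+\theta)\ZZ R^\varphi$ and by the roots fixed by both $\theta$ and $\sigma$. The character $\chi$ is trivial on the former because $\theta$ commutes with $\varphi$. It is trivial on the latter because both involutions act trivially on their root spaces.
\end{proof}

Since the grading is fundamental and $E\in\fa$ is dominant, $\alpha(E)\in\{0,1\}$ for $\alpha\in\Pi$. The \emph{signed diagram of the frame} is obtained by crossing the vertices with $\alpha(E)=1$ and giving each active vertex $\alpha$ the sign of $\sg(\alpha)$. It does not depend on the pair chosen in Lemma \ref{lem:adapted}. Indeed, two such pairs are conjugate under the centralizer of $\fa$ in $G$. So the canonical identification of their Dynkin diagrams respects restriction to $\fa$, and by (S2) it respects both Satake diagrams.

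\subsection{Change of frame}
The construction in the next lemma goes back to Rossmann \cite{Ro}; see also \cite{OS}.

\begin{lemma}\label{lem:reflection}
The set $\Sigma$ is a root system, and for $\alpha,\beta\in\Sigma$
\begin{equation}\label{eq:refl}
\begin{aligned}
\sg(s_\alpha\beta)&=\sg(\beta)&&\text{if }\sg(\alpha)\geq0,\\
\sg(s_\alpha\beta)&=(-1)^{\langle\beta,\alpha^\vee\rangle}\sg(\beta)&&\text{if }\sg(\alpha)\leq0 .
\end{aligned}
\end{equation}
Up to isomorphism, the signed diagrams of the frames of $(\fg,\sigma)$ form exactly one equivalence class.
\end{lemma}
\begin{proof}
Let $0\ne e\in\fg^\alpha$ satisfy $\varphi e=\zeta e$, with $\zeta=\pm1$. The element $[e,\theta e]$ centralizes $\fa$, is negated by $\theta$ and is fixed by $\varphi$. So it lies in $\fa$, and after scaling $(e,\alpha^\vee,-\theta e)$ is an $\mathfrak{sl}_2$-triple. In particular the numbers $\langle\beta,\alpha^\vee\rangle$ are integers.

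Let $n\in\exp\RR(e+\theta e)$ be the usual representative of the reflection. It commutes with $\theta$, induces $s_\alpha$ on $\fa$, and satisfies $n^2=\alpha^\vee(-1)$ and $\varphi n\varphi^{-1}=n^{\zeta}$. Hence $\Sigma$ is a root system and
\begin{equation}\label{eq:n}
n^{-1}\varphi n=\varphi\,\alpha^\vee(\zeta),\qquad n^{-1}\sigma n=\sigma\,\alpha^\vee(\zeta).
\end{equation}
Taking traces on $\fg^\beta$ gives $\sg(s_\alpha\beta)=\zeta^{\langle\beta,\alpha^\vee\rangle}\sg(\beta)$. We may take $\zeta=1$ if $\sg(\alpha)\ge0$ and $\zeta=-1$ if $\sg(\alpha)\le0$. This proves \eqref{eq:refl}.

For the last claim we may fix $\theta$ and $\fa$. Any two chambers whose closures contain $E$ are joined by successively crossing walls of uncrossed vertices. Let $\alpha$ be such a vertex. Then $n$ fixes $E$, and by \eqref{eq:n} and Lemma \ref{lem:torus} it carries $(B,T)$ to a pair adapted to $\theta$ and $\sigma$ which induces the adjacent chamber. The new signed diagram has the same Satake diagrams and crosses, and its sign at $\beta$ is that of $\sg(s_\alpha\beta)$. By \eqref{eq:refl} nothing changes unless $\alpha$ has sign $-$, in which case we obtain the move at $\alpha$.
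\end{proof}

\subsection{Existence and uniqueness}
\begin{proposition}\label{prop:exist}
Every signed diagram is the diagram of a frame of some pair $(\fg,\sigma)$.
\end{proposition}
\begin{proof}
Let $G$ be the complex adjoint group with the given Dynkin diagram, $(B,T)$ a Borel pair and $\tau$ a compact conjugation preserving $T$. Call an element of $T$ \emph{compact} if it commutes with $\tau$. By (S3) there are involutions $\theta$ and $\sigma$, each commuting with $\tau$, to which $(B,T)$ is adapted with diagrams $(X,\delta)$ and $(Y,\ep)$. They commute on $T$, so $t=(\theta\sigma)^2$ is a compact element of $T$. It is inverted by both involutions.

If a component $C$ of $Z$ lies in $Y$, then so does $\delta C$. The group $G_CG_{\delta C}$ is then stable under $\theta$ and fixed pointwise by $\sigma$, so $t$ centralizes $G_C$. The case $C\subset X$ is symmetric. By \eqref{eq:S}, $t$ lies in
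$$A=S_\theta\cap S_\sigma,$$
which by \eqref{eq:ker} is a torus with character group $\ZZ\Pi$. Choose $u\in A$ with $u^2=t^{-1}$; it is compact. Since $\theta\sigma$ fixes $u$, we get $(\theta\sigma u)^2=tu^2=1$. Replacing $\sigma$ by $\sigma u$, we may assume that $\theta$ and $\sigma$ commute.

Let $\fg$ be the real form fixed by $\tau\theta$, graded by the sum $E$ of the fundamental coweights of the crossed nodes. Then $\theta$ is a Cartan involution, and $\theta E=\sigma E=-E$. Let $\fa\subset\fg$ be the real span of the cocharacters of $A$. Its centralizer is the Levi subalgebra of type $Z$, and each simple ideal of the latter is fixed pointwise by $\theta$ or by $\sigma$. So $\fa$ is maximal as in (b), and we have a frame with the required Satake diagrams and crosses. Finally, replacing $\sigma$ by $\sigma u$ with $u\in A$ and $u^2=1$ multiplies $\sg(\alpha)$ by $\alpha(u)$. This produces every choice of signs.
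\end{proof}

\begin{lemma}\label{lem:key}
For any double Satake diagram, $Q_\theta\cap Q_\sigma=2\ZZ\Pi+\ZZ N$.
\end{lemma}
\begin{proof}
Realize the diagram by Proposition \ref{prop:exist}. By Lemma \ref{lem:trace} and \eqref{eq:refl}, the set $\Sigma'$ is stable under the Weyl group $W$ of $\Sigma$. If $\alpha\in\Sigma\setminus\Sigma'$, both lines of \eqref{eq:refl} apply, so $\langle\beta,\alpha^\vee\rangle$ is even for all $\beta\in\Sigma'$. It follows that $\Lambda=2\ZZ\Pi+\ZZ N$ is stable under every simple reflection, hence under $W$.

Each $\beta\in\Sigma'$ is $W$-conjugate to $\alpha$ or to $2\alpha$ for some $\alpha\in\Pi$, and in the first case $\alpha\in N$. Thus $\Sigma'\subset\Lambda$, and Lemma \ref{lem:lattice}(2) concludes the proof.
\end{proof}

We can now show that a twist which does not affect the signs does not affect the isomorphism class. We keep the notation $A=S_\theta\cap S_\sigma$ for an arbitrary frame, and let $\tau$ be the compact conjugation determined by $\theta$.

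\begin{lemma}\label{lem:twist}
Let $u\in A$ satisfy $u^2=1$ and $\alpha(u)=1$ for all $\alpha\in N$. Then $(\fg,\sigma u)\simeq(\fg,\sigma)$.
\end{lemma}
\begin{proof}
Let $T_1$ be the identity component of the fixed group of $\theta$ in $S_\sigma$, and $T_2$ that of the fixed group of $\sigma$ in $S_\theta$. Then $S_\sigma=AT_1$ and $S_\theta=AT_2$. A character $\mu\in\ZZ\Pi$ of $A$ is trivial on $A\cap T_1$ if and only if it extends to a character of $S_\sigma$ trivial on $T_1$, that is, if and only if $\mu\in Q_\sigma$. Similarly, it is trivial on $A\cap T_2$ if and only if $\mu\in Q_\theta$. By Lemma \ref{lem:key}, we can therefore write $u=u_1u_2$ with $u_r\in A\cap T_r$.

Choose $b\in T_1$, $a\in A$ and $c\in T_2$ with $b^2=u_1$ and $a^2=c^{-2}=u_2$. The element $b$ commutes with $\theta$. So does $ac$, because it lies in $S_\theta$ and has square $1$. Both have finite order and hence commute with $\tau$. Thus $s=abc$ is a grade-preserving automorphism of $\fg$, and $s^{-1}\sigma s=\sigma a^2b^2=\sigma u$.
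\end{proof}

\begin{proposition}\label{prop:unique}
Two pairs which have frames with isomorphic signed diagrams are isomorphic.
\end{proposition}
\begin{proof}
Denote the second set of data by primes. By the isomorphism theorem for compact semisimple Lie algebras, we may identify the complexifications so that $\tau$, $B$ and $T$ agree and the given isomorphism of diagrams becomes the identity. Then $E=E'$. Conjugating the second set of data by a compact element of $T$ affects neither these identifications nor the signs.

By Lemma \ref{lem:torus}, $\theta'=\theta s^2$ with $s\in S_\theta$, and $s$ is compact because $\theta$ and $\theta'$ commute with $\tau$. So we may assume that $\theta'=\theta$, and hence $\fg'=\fg$. Likewise $\sigma'=\sigma t$ with $t\in S_\sigma$ compact. Write $t=ub^2$ with $u\in A$ and $b\in T_1$ compact. As $b$ commutes with $\theta$, we may assume that $\sigma'=\sigma u$. Since $\sigma'$ commutes with $\theta$, we have $u^2=1$. Now $\sg'(\alpha)=\alpha(u)\sg(\alpha)$, so $\alpha(u)=1$ for all $\alpha\in N$, and Lemma \ref{lem:twist} applies.
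\end{proof}

Lemma \ref{lem:reflection} and Propositions \ref{prop:exist} and \ref{prop:unique} together give the classification.

\begin{theorem}\label{thm:real}
The isomorphism classes of pairs $(\fg,\sigma)$, where $\fg$ is a finite-dimensional real semisimple Lie algebra with a fundamental grading and $\sigma$ is a grade-reversing involution, are in bijection with the equivalence classes of signed diagrams. The bijection preserves the depth, and $\fg$ is simple if and only if the diagram is irreducible.
\end{theorem}

With Proposition \ref{prop:TKK} and Lemma \ref{lem:finite}, this proves the first paragraph of Theorem \ref{thm:A}.

\begin{rem}\label{rem:types}
There are three kinds of irreducible diagrams.
\begin{itemize}
\item[(i)] The Dynkin diagram is connected. Then $V$ is absolutely K-simple, $(X,\delta)$ is the Satake diagram of $\fg$, and $(Y,\ep)$ is the diagram attached to $V\otimes\CC$ in \cite{CRS}.
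\item[(ii)] There are two components, exchanged by $\delta$ and preserved by $\ep$. Then $\fg$ is complex and $\sigma$ is $\CC$-linear. By Lemma \ref{lem:rules}(2) there are no signs, and the data reduce to one marked Satake diagram. We recover the classification of \cite{CRS}.
\item[(iii)] Both $\delta$ and $\ep$ exchange the two components. Then $\fg$ is complex and $\sigma$ is antilinear, so $V$ is Hermitian. The data reduce to one marked Dynkin diagram, the involution $\delta\ep$ of it, and signs at the fixed nodes.
\end{itemize}
\end{rem}

\section{The exceptional real Kantor triple systems}\label{sec:exceptional}

We number the nodes as in Bourbaki, and take the restricted root systems and their multiplicities from \cite{Ar}. The non-compact exceptional Satake diagrams with black nodes are
$$\begin{gathered}
FII:\{1,2,3\},\qquad EIII:\{3,4,5\},\qquad EVI:\{2,5,7\},\\
EIV,\ EVII,\ EIX:\{2,3,4,5\}.
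\end{gathered}$$
Among the non-compact diagrams, the automorphism is non-trivial only for $EII$ and $EIII$. Hence any two of them on the same Dynkin diagram form a double Satake diagram. There are eleven markings of depth $2$ up to isomorphism. Table \ref{tab:count} lists them with the Satake diagrams which admit them.

\begin{theorem}\label{thm:exceptional}
For each marking, the $(r,s)$ entry of the matrix in Table \ref{tab:count} is the number of real KTS whose TKK algebra has the $r$-th Satake diagram of that row and whose complexification has the $s$-th. The total is $192$. In addition, there are $23$ complex and $80$ Hermitian exceptional systems of depth $2$.
\end{theorem}

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|l|c|c||l|}
\hline
Type & Crosses & Satake diagrams & Over $\RR$ & Total & Over $\mathbb F_q$\\
\hline\hline
$G_2$ & $2$ & split & $3$ & $3$ & $2$\\ \hline
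$F_4$ & $1$ & $FI$ & $5$ & $5$ & $2$\\
 & $4$ & $FI,FII$ & $\sm{5&1\\1&2}$ & $9$ & $2,1$\\ \hline
$E_6$ & $2$ & $EI,EII,EIII$ & $\sm{6&3&1\\3&5&2\\1&2&4}$ & $27$ & $4,4,2$\\
 & $3$ & $EI$ & $9$ & $9$ & $2$\\
 & $1,6$ & $EI,EII,EIII,EIV$ & $\sm{8&2&1&1\\2&5&2&1\\1&2&3&1\\1&1&1&3}$ & $35$ & $5,2,2,2$\\[6pt] \hline
$E_7$ & $1$ & $EV,EVI,EVII$ & $\sm{8&3&2\\3&5&2\\2&2&4}$ & $31$ & $4,2,2$\\
 & $2$ & $EV$ & $8$ & $8$ & $2$\\
 & $6$ & $EV,EVI,EVII$ & $\sm{10&2&2\\2&5&2\\2&2&5}$ & $32$ & $4,1,2$\\[3pt] \hline
$E_8$ & $8$ & $EVIII,EIX$ & $\sm{6&3\\3&5}$ & $17$ & $2,2$\\
 & $1$ & $EVIII,EIX$ & $\sm{7&2\\2&5}$ & $16$ & $2,1$\\ \hline
\end{tabular}
\medskip
\caption{Numbers of absolutely K-simple exceptional KTS of depth $2$. The last column is explained in Corollary \ref{cor:finite}.}
\label{tab:count}
\end{table}

The proof takes up the rest of the section and exhibits a representative of each class. Exchanging the two Satake diagrams changes neither $N$ nor the moves, so the matrices are symmetric.

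\subsection{The case of different Satake diagrams}\label{sec:different}
If no vertex is active there is one class. If exactly one vertex is active there are two classes, since no move changes its sign.

For $(FI,FII)$, $(EI,EIII)$ and $(EI,EIV)$ all vertices have even multiplicity, so none is active by Lemma \ref{lem:rules}(3). For $(EII,EIV)$ and $(EIII,EIV)$ the only vertex is $\{1,6\}$, and it is not active by Lemma \ref{lem:rules}(2).

For $(EV,EVII)$ the multiplicities are $8,8,1$, so one vertex is active.

For $(EII,EIII)$ the involution $\varphi$ is the longest element of the subsystem $A_3=\{3,4,5\}$. The roots over the vertex $\{2\}$ are the weights of $\Lambda^2\CC^4$, two of which are fixed. Those over $\{1,6\}$ are the weights of $\CC^4$ and of its dual, none of which is fixed. So one vertex is active.

For $(EVI,EVII)$ we have $\varphi=s_2s_5s_7w_Y$, with $Y$ of type $D_4$. The roots over $\{1\}$ are the weights $\pm e_r$ of $\CC^8$, in coordinates where $\alpha_2$ and $\alpha_5$ are $e_3\pm e_4$, and $\varphi$ fixes $\pm e_3$ and $\pm e_4$. The roots over $\{6\}$ are the weights of $\CC^8\otimes\CC^2$, and $s_7$ exchanges the two weights of the second factor. Again one vertex is active.

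For $(EI,EII)$, $(EV,EVI)$ and $(EVIII,EIX)$ the system $\Sigma$ has type $F_4$. Its simple roots $\gamma_1,\dots,\gamma_4$ have multiplicities $1,1,m,m$, with $m=2,4,8$ respectively. Thus $N=\{\gamma_1,\gamma_2\}$. The contact marking (the one with $\dim\fg_2=1$, listed first in the table) crosses $\gamma_1$ and gives the three classes $(+,+)$, $(-,+)$, $(+,-)$. The other marking crosses $\gamma_4$ and gives the two classes $(+,+)$, $(+,-)$.

This proves all the off-diagonal entries.

\subsection{The case of equal Satake diagrams}
All vertices are now active, so a choice of signs is a character $\chi:\ZZ\Pi\to\{\pm1\}$. The move at $\alpha$ replaces $\chi$ by $\chi\circ s_\alpha$, while $\chi\circ s_\alpha=\chi$ if $\chi(\alpha)=1$. We therefore count the orbits of $W_0\rtimes\Gamma$, where $W_0$ is the Weyl group of the uncrossed vertices and $\Gamma$ is the automorphism group of the marked Satake diagram.

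We describe $\chi$ by its set of negative vertices. A superscript $\pm$ stands for two classes, which differ by the sign at the crossed vertex. When $|\Pi|\le4$ there are at most $16$ characters, and performing the moves gives the following representatives. The vertices are numbered as the simple roots of $\Sigma$.
\begin{center}
\small\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|l|c|}
\hline
Satake diagram & $\Sigma$ & Crosses & Representatives & Classes\\ \hline\hline
$FII$ & $BC_1$ & $1$ & $\emptyset^\pm$ & $2$\\ \hline
$EIV$ & $A_2$ & $1,2$ & $\emptyset,\{1\},\{1,2\}$ & $3$\\ \hline
$EIII$ & $BC_2$ & $1$ & $\emptyset^\pm,\{2\}^\pm$ & $4$\\
 & & $2$ & $\emptyset^\pm,\{1\}$ & $3$\\ \hline
split $G_2$ & $G_2$ & $2$ & $\emptyset^\pm,\{1\}$ & $3$\\ \hline
$EVII$ & $C_3$ & $1$ & $\emptyset^\pm,\{2\},\{3\}$ & $4$\\
 & & $2$ & $\emptyset^\pm,\{1\},\{3\},\{1,3\}$ & $5$\\ \hline
$FI,EII,EVI,EIX$ & $F_4$ & $1$ & $\emptyset^\pm,\{3\}^\pm,\{2\}$ & $5$\\
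 & & $4$ & $\emptyset^\pm,\{1\},\{2\},\{3\}$ & $5$\\ \hline
\end{tabular}
\end{center}
Whenever two markings appear, the first is the contact one.

It remains to treat the split diagrams of type $E$, where $\Sigma=R$. Let $Q_0$ be the lattice spanned by the uncrossed nodes. The $W_0$-orbits on $\operatorname{Hom}(Q_0,\pm1)$ are the conjugacy classes of elements of order at most $2$ in the adjoint group of $[\fg_0,\fg_0]_\CC$. These are well known:
\begin{itemize}
\item[-] in type $A_{n-1}$ there is one class for each $0\le p\le n/2$;
\item[-] in type $D_n$ there is one class with centralizer $\mathfrak{so}(2p)\oplus\mathfrak{so}(2n-2p)$ for each $0\le p\le n/2$, and there are one ($n$ odd) or two ($n$ even) further classes with centralizer $\mathfrak{gl}(n)$;
\item[-] in type $E_7$ there are four classes.
\end{itemize}

Suppose first that one node is crossed. Each character of $Q_0$ has two extensions to $Q$, which are opposite on the roots of degree $1$. The sum $\varsigma$ of the values of $\chi$ on these roots is invariant under $W_0\rtimes\Gamma$. So the two extensions are inequivalent if $\varsigma\ne0$. Reading $\varsigma$ from the weights of $\fg_1$ gives the following table, in which $\mathbb S_d$ is a semispinor module of dimension $d$.
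\begin{center}
\small\renewcommand{\arraystretch}{1.2}\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|c|l|l|l|c|}
\hline
Marking & $(\fg_1)_\CC$ & $\varsigma\neq0$ & $|\varsigma|$ & $\varsigma=0$ & Classes\\ \hline\hline
$E_6,\,2$ & $\Lambda^3\CC^6$ & $\emptyset,\{3\}$ & $20,4$ & $\{1\},\{4\}$ & $6$\\
$E_6,\,3$ & $\Lambda^2\CC^5\otimes\CC^2$ & $\emptyset,\{2\},\{4\}$ & $20,4,4$ & $\{1\},\{1,2\},\{1,4\}$ & $9$\\
$E_7,\,1$ & $\mathbb S_{32}$ & $\emptyset,\{2\}$ & $32,8$ & $\{3\},\{5\},\{6\},\{7\}$ & $8$\\
$E_7,\,2$ & $\Lambda^3\CC^7$ & $\emptyset,\{1\},\{3\},\{4\}$ & $35,5,5,3$ & & $8$\\
$E_7,\,6$ & $\mathbb S_{16}\otimes\CC^2$ & $\emptyset,\{2\}$ & $32,8$ & $\{1\},\{3\},\{7\},$ & $10$\\
 & & & & $\{1,7\},\{2,7\},\{3,7\}$ & \\
$E_8,\,8$ & $\CC^{56}$ & $\emptyset,\{1\}$ & $56,8$ & $\{2\},\{7\}$ & $6$\\
$E_8,\,1$ & $\mathbb S_{64}$ & $\emptyset,\{2\}$ & $64,8$ & $\{6\},\{7\},\{8\}$ & $7$\\ \hline
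\end{tabular}
\end{center}
The group $\Gamma$ is non-trivial only in the first row, where it fixes all four classes of characters of $Q_0$. To justify the last column we must show that the two extensions are equivalent when $\varsigma=0$. Each such entry is covered by one of three arguments.
\begin{itemize}
\item[(a)] If $\chi$ is negative on an uncrossed component of type $A_1$, the move at that node changes only the crossed sign.
\item[(b)] Suppose that $\chi$ has type $\mathfrak{so}(2p)\oplus\mathfrak{so}(2n-2p)$ with $p>0$. Up to an overall sign, its value on a semispinor weight is the product of the signs of the first $p$ coordinates. The element of $W_0$ which negates the first and the last coordinate exchanges the two extensions.
\item[(c)] Suppose that the grading is of contact type and that $\chi(\gamma)=-1$ for the highest root $\gamma$. The element $-s_\gamma\in W_0\rtimes\Gamma$ acts as $-1$ on $Q_0$ and as $\beta\mapsto\gamma-\beta$ on the roots of degree $1$. So it exchanges the two extensions. This covers the entries with $\varsigma=0$ in the rows $E_6,\,2$ and $E_8,\,8$, and the entry $\{3\}$ in the row $E_7,\,1$.
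\end{itemize}

Now let the nodes $1$ and $6$ of $E_6$ be crossed. Then $\fg_1=M_1\oplus M_6$, and $M_1$, $M_6$, $\fg_2$ are the three $8$-dimensional modules of $D_4$. The five classes of characters of $Q_0$ are $\emptyset,\{2\},\{3\},\{5\},\{4\}$. Each has four extensions, which differ by a change of sign on two of the three modules.

The four extensions of $\emptyset$ are fixed by $W_0$ and form three $\Gamma$-orbits. For $\{2\}$, $\{3\}$ and $\{5\}$ the sum of $\chi$ over $\fg_2$, $M_1$ and $M_6$ respectively is $\pm4$, while argument (b) changes the sign on the other two modules. So each gives two $W_0$-orbits. The group $\Gamma$ fixes the two orbits over $\{2\}$ and exchanges $\{3\}$ with $\{5\}$. For $\{4\}$, argument (b) applies to any two of the three modules, by triality, so there is one orbit. We obtain $3+2+2+1=8$ classes, represented by
$$\emptyset,\ \{1\},\ \{1,6\},\ \{2\},\ \{1,2\},\ \{3\},\ \{1,3\},\ \{4\}.$$

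\subsection{The complex and Hermitian systems}
By Remark \ref{rem:types}(ii), the complex systems correspond to the $23$ marked Satake diagrams in Table \ref{tab:count}.

For a Hermitian system with $\delta\ep=1$, the counting problem is the one just solved for two split diagrams. The upper left entries of the eleven matrices add up to $75$. If $\delta\ep\ne1$, the type is $E_6$ and the crosses are $\{2\}$ or $\{1,6\}$. Here $\Sigma$ has type $F_4$ and $N=\{\gamma_1,\gamma_2\}$, so \S\ref{sec:different} gives $3+2$ classes. The total is $80$. This completes the proofs of Theorems \ref{thm:exceptional} and \ref{thm:A}.

\section{Kantor triple systems over other fields}\label{sec:fields}

Let $V$ be a finite-dimensional absolutely K-simple KTS over $k$. By \cite[Theorem 1.1 and \S2]{St}, the group $G=\operatorname{Aut}(\fg)^\circ$ is adjoint and absolutely simple, and $\fg$ is the derived algebra of its Lie algebra. The grading is given by a cocharacter $\lambda$ of $G$. Classifying the systems $V$ thus amounts to classifying the triples $(G,\lambda,\sigma)$, where $\lambda$ defines a fundamental grading of depth $1$ or $2$ and $\sigma$ is a $k$-involution of $G$ with $\sigma\circ\lambda=\lambda^{-1}$. We say that the TKK algebra is split if $G$ is split.

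\subsection{Labelled diagrams}
We regard a Satake diagram $(Y,\ep)$ as a double diagram with $(X,\delta)=(\emptyset,\mathrm{id})$. By Lemma \ref{lem:rules}, the active vertices are the single nodes $j$ of odd multiplicity, and for these $\beta_j=\pi\alpha_j$ is a root. A node is \emph{plain} if it is white, is fixed by $\ep$ and has no black neighbour. Plain nodes are active.

\begin{definition}\label{def:labelled}
A \emph{labelled diagram} over $k$ is a connected Satake diagram with crossed vertices, of depth $1$ or $2$, and with a label $a_j\in k^\times/k^{\times2}$ at each active node $j$. A \emph{move} consists in choosing an uncrossed plain node $i$ and a non-zero value $c=x^2+a_iy^2$ with $x,y\in k$, and multiplying each $a_j$ by $c^{\langle\alpha_j,\alpha_i^\vee\rangle}$. Equivalence is generated by moves and isomorphisms.
\end{definition}

For the split diagram of type $A_n$ with the last node crossed, Theorem \ref{thm:B} is Witt's chain equivalence theorem for quadratic forms of dimension $n$.

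\begin{proof}[Proof of Theorem \ref{thm:B}]
\emph{Step 1: the labels.} Let $G$ be split. Call a Borel pair \emph{good} if it is adapted to $\sigma$ and $\lambda$ is a dominant cocharacter of its torus. Good pairs exist over $\bar k$ by (S1), because the image of $\lambda$ is $\sigma$-split.

Let $L$ be the centralizer of $\lambda$ and $\mathcal B$ the variety of its Borel subgroups. Let $\mathcal U\subset\mathcal B$ consist of those whose parabolic subgroup of type $Y$ is $\sigma$-split. By (S2), $\mathcal U$ is an open orbit of $(L^\sigma)^\circ$. It has a $k$-point: if $k$ is infinite because $\mathcal B$ is rational, and if $k$ is finite by Lang's theorem. A point $B_L\in\mathcal U(k)$ yields a good pair $(B,T)$ over $k$, where $T$ is a maximal $k$-torus of $B_L$ inside the $\sigma$-stable Levi factor of that parabolic subgroup. This torus is unique up to $G_Y(k)$, on which $\sigma$ is trivial. All good pairs over $k$ arise in this way.

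For an active node $j$, choose a $k$-rational root vector $e_j$ for $\beta_j$ and define $a_j$ by
$$[e_j,\sigma e_j]=-a_j\beta_j^\vee .$$
This attaches a labelled diagram to each point of $\mathcal U(k)$. Replacing $\sigma$ by $\sigma u$ with $u\in S_\sigma(k)$ multiplies $a_j$ by $\beta_j(u)=\alpha_j(u)$.

\smallskip
\emph{Step 2: each labelled diagram comes from exactly one system.} Take a split group with a Borel pair $(B,T)$ and a $k$-automorphism $\rho$ which acts on $Q$ as $-w_Y\ep$. The elements $t\in T$ for which $\rho t$ is involutive and trivial on $G_Y$ form a fibre, over a rational point, of the homomorphism
$$t\mapsto\big((\alpha_j(t))_{j\in Y},\ \rho(t)t\big).$$
This fibre is non-empty by (S3). The scheme-theoretic kernel is the split torus \eqref{eq:S}, so the fibre has a rational point by Hilbert's Theorem 90. Twisting by $S_\sigma(k)$ then produces all labels.

Suppose that two systems have good pairs with isomorphic labelled diagrams. By Lemma \ref{lem:torus} we may assume that they are $(G,\lambda,\sigma)$ and $(G,\lambda,\sigma u)$, where $u\in S_\sigma(k)$ and $\alpha(u)$ is a square for all $\alpha\in N$. Lemma \ref{lem:key} with $\theta=-1$ says that
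\begin{equation}\label{eq:summand}
\{v\in Q\mid\sigma v=-v\}=2\ZZ\Pi+\ZZ N .
\end{equation}
This lattice is a direct summand of $Q$. So there is $t\in T(k)$ with $\alpha(t)^2=\alpha(u)$ for $\alpha\in N$ and $(2\alpha)(t)=\alpha(u)$ for $\alpha\in\Pi\setminus N$. Then $\sigma(t)^{-1}t=u$, that is, $t^{-1}\sigma t=\sigma u$.

\smallskip
\emph{Step 3: adjacent points of $\mathcal U(k)$.} Consider two points of $\mathcal U(k)$ lying in the same parabolic subgroup of type $\{i\}$, with $i$ uncrossed. If $i\in Y$ they are conjugate under $G_Y(k)$ and have the same labels.

Otherwise put $J=Y\cup\{i,\ep i\}$. Both points lie in one $\sigma$-split parabolic subgroup of type $J$, and both tori lie in its $\sigma$-stable Levi factor. So the second good pair is the image of the first under some $g\in\widetilde G_J(k)$, where $\widetilde G_J$ is the simply connected cover of $G_J$. Lift $\sigma$ to $\widetilde G_J$ and put $u=\sigma(g)^{-1}g$. The first pair is adapted to $g^{-1}\sigma g=\sigma u$, so $u$ maps into $S_\sigma$. Thus
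$$u=\prod_{j\in J}\alpha_j^\vee(c_j)\quad\text{with }c_j\in k^\times,\qquad \sigma(u)=u^{-1},$$
and the new labels are $a_m\beta_m(u)$. Since $\sigma\beta_m=-\beta_m$, the root $\beta_m$ is orthogonal to $Y$ and pairs equally with $\alpha_i^\vee$ and $\alpha_{\ep i}^\vee$. There are three cases.

If $\ep i\ne i$, the equation $\sigma(u)=u^{-1}$ gives $c_i=c_{\ep i}$. So $\beta_m(u)$ is a square.

If $\ep i=i$ and $i$ has a black neighbour, write $\sigma\alpha_i^\vee=-\alpha_i^\vee-\sum_{j\in Y}n_j\alpha_j^\vee$. The same equation gives $c_j^2=c_i^{n_j}$. The component of $i$ in $J$ is the Satake diagram of $\mathfrak{so}(1,n)$ with $n\geq4$, of $\mathfrak{sp}(1,n)$ with $n\ge2$, or of $FII$. In these cases $n_j=1$ at a spin node, $n_j=1$ at the first node, and $n_3=3$, respectively. So $c_i$ is a square, and the labels are again unchanged.

If $i$ is plain, then $\widetilde G_J=\mathrm{SL}_2\times\widetilde G_Y$ and we may take $g\in\mathrm{SL}_2(k)$. On this factor $\sigma(g)=D\,(g^{\mathsf t})^{-1}D^{-1}$ with $D=\diag(1,a_i)$. The equation $\sigma(g)^{-1}g=\alpha_i^\vee(c)$ reads
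$$g^{\mathsf t}D^{-1}g=\diag\big(c,(a_ic)^{-1}\big).$$
It is soluble in $\mathrm{SL}_2(k)$ if and only if $c$ is a non-zero value of $x^2+a_iy^2$. Every solution carries the first pair to a good pair, by Lemma \ref{lem:torus}. As $\langle\beta_m,\alpha_i^\vee\rangle=\langle\alpha_m,\alpha_i^\vee\rangle$, we obtain exactly the moves at $i$.

\smallskip
\emph{Step 4: any two points of $\mathcal U(k)$ give equivalent diagrams.} Let $k$ be infinite and $B_1,B_2\in\mathcal U(k)$. Fix a reduced word for the longest element of the Weyl group of $L$. For $r=1,2$, the Bott-Samelson variety of galleries of this type starting at $B_r$ is irreducible, and the end point map to $\mathcal B$ is birational over $k$. The galleries contained in $\mathcal U$ form an open subset, which is non-empty since it contains the constant gallery. So every $k$-point of some dense open subset of $\mathcal B$ is joined to $B_r$ by a gallery in $\mathcal U(k)$. The two open subsets have a common $k$-point, and Step 3 applies.

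If $k$ is finite, pass to the union $k'$ of its extensions of odd degree. The fields $k$ and $k'$ have the same square classes, and over both every form $x^2+ay^2$ with $a\neq0$ represents all non-zero scalars. So equivalence over $k'$ implies equivalence over $k$.

Steps 3 and 4 show that the labelled diagrams of a system form exactly one equivalence class, and Step 2 concludes the proof.
\end{proof}

\subsection{Separably closed fields and finite fields}
Over a separably closed field every $G$ is split and all labels are trivial. This gives the following.

\begin{corollary}\label{cor:closed}
Over a separably closed field of characteristic different from $2$ and $3$, the finite-dimensional absolutely K-simple KTS are classified by the connected marked Satake diagrams of depth $1$ or $2$. Over any field of such characteristic, each finite-dimensional absolutely K-simple KTS is a twisted form of exactly one split system with all labels equal to $1$.
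\end{corollary}

For a marked Satake diagram with automorphism group $\Gamma$, let $C$ be the quotient of $\mathbb F_2^N$ by the vectors $(\langle\alpha_j,\alpha_i^\vee\rangle)_{j\in N}$, where $i$ runs over the uncrossed plain nodes.

\begin{corollary}\label{cor:finite}
Let $k$ be a finite field of characteristic at least $5$. The absolutely K-simple KTS over $k$ with a given marked Satake diagram correspond to the conjugacy classes of $C\rtimes\Gamma$. For the exceptional diagrams of depth $2$ their numbers are given in the last column of Table \ref{tab:count}, and the total is $54$.
\end{corollary}
\begin{proof}
Let $H$ be the automorphism group of the split triple $(G,\lambda,\sigma)$ with all labels $1$. By Lang's theorem its forms correspond to $H^1(k,H)=H^1(k,\pi_0H)$. It suffices to show that $\pi_0H=C\rtimes\Gamma$, with trivial Galois action.

Scale the rational vectors $e_j$ so that $[e_j,\sigma e_j]=-\beta_j^\vee$. The stabilizer $F\subset H$ of the good pair meets every component of $H$, because $H^\circ$ is transitive on good pairs over $\bar k$. It permutes the vectors $\pm e_j$, which gives a Galois-invariant homomorphism $F\to\{\pm1\}^N\rtimes\Gamma$. This is onto: $F$ surjects onto $\Gamma$ by Lemma \ref{lem:torus}, and it contains the $2$-torsion of $S_\sigma$. The kernel is the common kernel in $T$ of the lattice \eqref{eq:summand}, so it is connected. Therefore $\pi_0H=C'\rtimes\Gamma$ with trivial Galois action, where $C'=\pi_0(L^\sigma)$ is a quotient of $\{\pm1\}^N$.

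For an uncrossed plain node $i$, the element $\alpha_i^\vee(-1)$ lies in the image of the connected group $\mathrm{SL}_2^\sigma=\mathrm{SO}_2$. So $C'$ is a quotient of $C$. On the other hand, $|C'|=|H^1(k,L^\sigma)|$ is the number of $L(k)$-classes of $k$-involutions in the $L$-conjugacy class of $\sigma$. These are the grade-reversing $k$-involutions with diagram $(Y,\ep)$. By the proof of Theorem \ref{thm:B}, their $L(k)$-classes are the labellings modulo moves. Every $c\in k^\times$ is allowed in a move, so there are $|C|$ classes. Thus $C'=C$.

It remains to compute $C$ for the exceptional diagrams. For a split diagram, the rows of the Cartan matrix at the uncrossed nodes are independent modulo $2$, except in $E_7$ when the nodes $2,5,7$ are all uncrossed; there they satisfy one relation. For $EII$, $EVI$ and $EIX$ we get $|C|=2$ for the contact marking and $C=0$ for the other. For $EVII$ we get $|C|=2$, and for $FII$, $EIII$ and $EIV$ the set $N$ is empty. The group $\Gamma$ has order $2$ for the markings $\{2\}$ and $\{1,6\}$ of $E_6$ and is trivial otherwise. It acts non-trivially on $C$ only for $EI$ with crosses $\{1,6\}$, where $C\rtimes\Gamma$ is dihedral of order $8$ and has five conjugacy classes.
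\end{proof}

\end{document}
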